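\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\ddc}{dd^c}
\newcommand{\ve}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Gauduchon metrics and Morse inequalities]{Gauduchon metrics and transcendental \\ Morse inequalities on non-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the comparison form of Demailly's transcendental Morse inequality on arbitrary compact complex manifolds, up to explicit error terms which come from the points with at most $n-2$ positive eigenvalues. On threefolds the error is a minimization problem over Gauduchon metrics, and it vanishes for forms with no points of index two. The full conjecture remains open.
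\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected complex manifold of dimension $n\geq 2$, and let $\theta$ be a smooth closed real $(1,1)$ form on $M$. Write $M(\theta,q)$ for the set where $\theta$ is nondegenerate with exactly $q$ negative eigenvalues, and put
$$I(\theta)=\int_{M(\theta,0)\cup M(\theta,1)}\theta^n,\qquad I_0(\theta)=\int_{M(\theta,0)}\theta^n .$$
If $\theta$ is the curvature form of a holomorphic line bundle, Demailly's holomorphic Morse inequalities \cite{De1} say that the volume of the bundle lies between $I(\theta)$ and $I_0(\theta)$.

For a general Bott-Chern class $[\theta]$ there are no sections to count, and the natural tool is duality with Gauduchon metrics. Recall that a Hermitian metric $\gamma$ is \emph{Gauduchon} if $\ddc(\gamma^{n-1})=0$. These metrics always exist \cite{Ga}, and Sz\'ekelyhidi-Tosatti-Weinkove \cite{STW} showed that their volume forms can be prescribed. By a lemma of Lamari \cite{La}, they detect which classes contain positive currents (see also \cite{Po1}). A central problem in this circle of ideas is the following conjecture of Demailly \cite[Conjecture 10.1(i)]{BDPP}.

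\begin{conj}\label{conj1}
If $I(\theta)>0$, then $[\theta]$ is big, that is, it contains a K\"ahler current, and $\vol([\theta])\geq I(\theta)$.
\end{conj}

Write $\theta_\psi=\theta+\ddc\psi$ and define
$$m(\theta)=\inf_{\psi\in C^\infty(M,\mathbb{R})} I_0(\theta_\psi).$$
Since $\vol([\theta])\leq m(\theta)$ by \cite{De3}, Conjecture \ref{conj1} implies a statement about smooth forms alone.

\begin{conj}\label{conj2}
We always have $I(\theta)\leq m(\theta)$.
\end{conj}

Before stating our results we recall what is known.\\

\noindent (1) Both conjectures hold for real combinations of first Chern classes of holomorphic line bundles, by \cite{De1,Bo}; see \cite[Section 0.1]{LMMQ}.\\

\noindent (2) For differences of nef classes on K\"ahler manifolds, a weaker form of Conjecture \ref{conj1} was proved by Witt Nystr\"om \cite{WN} in the projective case and by Tosatti \cite{To} in general. Earlier work is in \cite{Ch2,Xi,Po2}.\\

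\noindent (3) Liu-Ma-Marinescu-Qin \cite{LMMQ} proved both conjectures on projective manifolds and on K\"ahler threefolds. Assuming a nonvanishing statement for the canonical bundle, they proved them on all manifolds in Fujiki's class $\mathcal{C}$. Their method needs the classes in $H^2(\mathcal{O})$ to vanish off a divisor, on an auxiliary manifold.\\

\noindent (4) Morse integrals on non-K\"ahler manifolds were studied by Ko\l odziej-Tosatti \cite{KT}. One difficulty there is that $M$ need not have the \emph{bounded mass property}. This property asks that $\int_M(\omega+\ddc\varphi)^n$ be bounded over all smooth $\varphi$ with $\omega+\ddc\varphi>0$, for one and hence every Hermitian metric $\omega$ \cite{GL,BGL}. It fails on a Hopf threefold \cite{XZ}.\\

We do not prove either conjecture in full. What we prove is Conjecture \ref{conj2} with explicit error terms, with no assumption on $M$ or on the class $[\theta]$. Define the compact set
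$$Z(\theta)=\{x\in M\ |\ \theta_x \text{ has at most } n-2 \text{ positive eigenvalues}\}.$$

\begin{thm}\label{thm1}
Let $\psi\geq 0$ be a smooth function which vanishes in a neighborhood of $Z(\theta)$. Then $I(\theta)\leq I_0(\theta_\psi)$.
\end{thm}

The restriction on $\psi$ can be traded for a boundary integral. Let $\Omega=\{\rho<0\}$, where $\rho\in C^\infty(M,\mathbb{R})$ has $0$ as a regular value. Let $H=\ker\partial\rho$ be the complex tangent bundle of $\partial\Omega$, and for $t\geq 0$ put
$$\Sigma_t=\{x\in\partial\Omega\ |\ (\theta+t\,\ddc\rho)|_{H_x}>0\}.$$

\begin{thm}\label{thm2}
Suppose that $Z(\theta)\subset\Omega$, and that $\ddc\rho|_H$ has a negative eigenvalue at every point of $\partial\Omega$. Then
\begin{equation}\label{bdry}
m(\theta)\geq I(\theta)-\int_{\Omega\cap M(\theta,0)}\theta^n-n\int_0^\infty dt\int_{\Sigma_t}d^c\rho\wedge(\theta+t\,\ddc\rho)^{n-1}.
\end{equation}
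In particular, Conjecture \ref{conj2} holds for $\theta$ if $\Omega\cap M(\theta,0)=\emptyset$ and each $H_x$ contains a vector on which $\theta\leq 0$ and $\ddc\rho<0$.
\end{thm}

On threefolds we need no geometric hypothesis. Fix a Hermitian metric $\omega$, and write $\theta=\theta^+-\theta^-$ for the decomposition of $\theta$ into positive and negative parts with respect to $\omega$. These are continuous semipositive forms.

\begin{thm}\label{thm3}
Let $n=3$, and define
$$\delta(\theta)=\inf\left\{\int_M\theta^+\wedge\big(\gamma^2-(\theta^-)^2\big)\ \Big|\ \gamma \text{ Gauduchon},\ \gamma^2\geq(\theta^-)^2\right\}.$$
Then
\begin{equation}\label{three}
m(\theta)\geq I(\theta)-3\delta(\theta).
\end{equation}
Moreover,
\begin{equation}\label{dual}
\delta(\theta)=\sup\left\{\int_M\ddc u\wedge(\theta^-)^2\ \Big|\ u\in L^1(M),\ \theta^++\ddc u\geq 0\right\}.
\end{equation}
\end{thm}

\begin{cor}\label{cor}
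Let $n=3$. Then Conjecture \ref{conj2} holds for $\theta$ in each of the following cases.
\begin{enumerate}
\item[(a)] The set $M(\theta,2)$ is empty.
\item[(b)] Every $u\in L^1(M)$ with $\theta^++\ddc u\geq 0$ is pluriharmonic on the open set where $\theta$ has at least two negative eigenvalues.
\end{enumerate}
If in addition $I(\theta)>0$ and $M$ has a metric $\omega$ with $\ddc\omega=0$, then $M$ is K\"ahler and $\vol([\theta])\geq I(\theta)$.
\end{cor}

We make some remarks about these results.\\

\noindent (1) Suppose that the right side of \eqref{bdry} or \eqref{three} is a positive number $c$. Then $[\theta]$ contains a closed positive current $T$ whose absolutely continuous part satisfies $\int_M T_{\rm ac}^n\geq c$. If $M$ has the bounded mass property, then $[\theta]$ is big and $\vol([\theta])\geq c$. This is Proposition \ref{currents} below. Without that property we do not obtain bigness.\\

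\noindent (2) The closest earlier result is \cite[Theorem 2.2]{LMMQ}. Its proof compares $I(\theta)$ with $I_0(\theta_\psi)$ for $\psi\geq 0$ vanishing near a divisor, using the spectral theory of approximately holomorphic line bundles. We borrow the idea of using such functions $\psi$. In Theorem \ref{thm1} the divisor is replaced by $Z(\theta)$, and no line bundles appear.\\

\noindent (3) Boundary integrals of the type in \eqref{bdry} appear, for line bundles, in the work of Berman \cite{Be}.\\

\noindent (4) Our proofs use plurisubharmonic envelopes, as in \cite{WN,KT}. We take envelopes with respect to a form $A=\theta+B$ which is not closed. The resulting errors all involve $B\wedge B$. They disappear where $B$ has rank one, and on threefolds they are linear in the potential.\\

Section \ref{sec:bg} contains the envelope inequality and the passage from lower bounds on $m(\theta)$ to currents. Theorems \ref{thm1} and \ref{thm2} are proved in section \ref{sec:all}. Theorem \ref{thm3} and Corollary \ref{cor} are proved in section \ref{sec:three}.

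\section{Background and the envelope inequality}\label{sec:bg}

We use $d^c=\frac{\sqrt{-1}}{2}(\overline\partial-\partial)$, so that $\ddc=\sqrt{-1}\partial\overline\partial$. Let $\lambda_1\leq\cdots\leq\lambda_n$ be the eigenvalues of $\theta$ with respect to $\omega$. Then $Z(\theta)=\{\lambda_2\leq 0\}$.

For a real $(1,1)$ form $\beta$ at a point, let $[\beta]^n_+$ equal $\beta^n$ if $\beta>0$, and $0$ otherwise. This is a continuous function of $\beta$, and $I_0(\theta)=\int_M[\theta]^n_+$.

A function $u\in C^{1,1}(M)$ is a limit in $W^{2,n}$ of smooth functions. Hence for such $u$ we still have
\begin{equation}\label{c11}
\int_M\theta_u^n=\int_M\theta^n,\qquad I_0(\theta_u)\geq m(\theta).
\end{equation}

We begin with a standard pointwise fact (cf.\ \cite[Section 10]{BDPP}).

\begin{lem}\label{pointwise}
For semipositive $(1,1)$ forms $A,B$ we have
$$A^n-nA^{n-1}\wedge B\leq[A-B]^n_+.$$
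Also,
\begin{equation}\label{morse}
I(\theta)=\int_M\big((\theta^+)^n-n(\theta^+)^{n-1}\wedge\theta^-\big).
\end{equation}
\end{lem}

\begin{proof}
If $A$ is degenerate, the left side of the inequality is nonpositive. Otherwise it equals $(1-\sum b_j)A^n$, where $b_j\geq 0$ are the eigenvalues of $B$ with respect to $A$. If $\sum b_j<1$, then $A-B>0$ and $1-\sum b_j\leq\prod(1-b_j)$. This proves the inequality.

The integrand in \eqref{morse} equals $\theta^n$ where $\lambda_2\geq 0$, and it vanishes where $\lambda_2<0$.
\end{proof}

For a Hermitian metric $A$ and a smooth function $\psi$, define
$$P_A(\psi)=\sup\{v\ |\ v \text{ is $A$-plurisubharmonic},\ v\leq\psi\}.$$
Chu-Zhou \cite{CZ} proved that on any compact Hermitian manifold $(M,A)$, the function $u=P_A(\psi)$ belongs to $C^{1,1}(M)$. Write $A_u=A+\ddc u\geq 0$. We will use that, almost everywhere,
\begin{equation}\label{env}
A_u^n=0\ \text{ on }\{u<\psi\},\qquad \ddc u=\ddc\psi\ \text{ on }\{u=\psi\}.
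\end{equation}
The second statement holds for any two $C^{1,1}$ functions.

For the first, let $x$ be a point where $u$ is twice differentiable, and suppose that $u(x)<\psi(x)$ and $A_u(x)>0$. Let $q$ be the second order Taylor polynomial of $u$ in coordinates centered at $x$. Choose $\eta>0$ small, and then $r>0$ small. The function $q-\eta|z|^2+\eta r^2/2$ is then $A$-plurisubharmonic and less than $\psi$ on $\{|z|\leq r\}$. It is less than $u$ near $\{|z|=r\}$, and greater than $u$ at $x$. Its maximum with $u$ contradicts the definition of $P_A(\psi)$.

The following inequality is the basis of all our results.

\begin{prop}\label{main}
Let $A$ be a Hermitian metric such that $B=A-\theta\geq 0$. Let $\psi$ be smooth, and let $u=P_A(\psi)$. Then
$$\int_M\big(A_u^n-nA_u^{n-1}\wedge B\big)\leq I_0(\theta_\psi).$$
\end{prop}

\begin{proof}
By \eqref{env}, the integrand is nonpositive almost everywhere on $\{u<\psi\}$. Almost everywhere on $\{u=\psi\}$ we have $A_u-B=\theta_\psi$, so Lemma \ref{pointwise} bounds the integrand by $[\theta_\psi]^n_+$.
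\end{proof}

Next we recall two known results.

Lamari's lemma \cite[Lemme 3.3]{La} concerns a smooth real $(1,1)$ form $\beta$. It says that there is a distribution $\varphi$ with $\beta+\ddc\varphi\geq 0$ if and only if $\int_M\beta\wedge\gamma^{n-1}\geq 0$ for all Gauduchon metrics $\gamma$. If this fails for some $\gamma$, we can solve the linear equation $(\beta+\ddc\psi)\wedge\gamma^{n-1}=a\gamma^n$ with a constant $a<0$. So we obtain:
\begin{equation}\label{lamari}
\parbox{0.82\textwidth}{if there is no such $\varphi$, then for some smooth $\psi$ the form $\beta+\ddc\psi$ has a negative eigenvalue at every point.}
\end{equation}

Demailly's regularization theorem \cite[Theorem 1.1]{De2} applies to a quasi-plurisubharmonic function $V$ with $\beta+\ddc V\geq 0$, where $\beta$ is continuous. It gives smooth functions $V_j$ decreasing to $V$ such that
\begin{equation}\label{reg}
\beta+\ddc V_j\geq-f_j\omega.
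\end{equation}
Here $f_j\geq 0$ is a decreasing sequence of continuous functions, whose limit is a constant multiple of the Lelong number of $V$. In particular $f_j\to 0$ almost everywhere.

\begin{prop}\label{currents}
Suppose that $m(\theta)>0$. Then $[\theta]$ contains a closed positive current $T$ with $\int_M T_{\rm ac}^n\geq m(\theta)$. If $M$ has the bounded mass property, then $[\theta]$ is big and $\vol([\theta])=m(\theta)$.
\end{prop}

\begin{proof}
By \eqref{lamari} with $\beta=\theta$, there exist $\theta$-plurisubharmonic functions. Let $V$ be the largest nonpositive one, and let $T=\theta+\ddc V$.

Take $V_j$ and $f_j$ as in \eqref{reg} with $\beta=\theta$. Choose smooth functions $b_j$ with $f_j+3^{-j}<b_j<f_j+2\cdot 3^{-j}$. These decrease to $0$ almost everywhere, and $A_j=\theta+b_j\omega+\ddc V_j$ is a Hermitian metric. The function
$$u_j=V_j+P_{A_j}(-V_j)\in C^{1,1}(M)$$
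is the largest nonpositive $(\theta+b_j\omega)$-plurisubharmonic function. So the $u_j$ decrease and satisfy $u_j\geq V$. Their limit is $\theta$-plurisubharmonic and nonpositive, hence equal to $V$. It follows that the sets $C_j=\{u_j=0\}$ decrease to $C=\{V=0\}$.

By \eqref{env}, almost everywhere off $C_j$ the form $\theta_{u_j}$ is not positive definite, and almost everywhere on $C_j$ it equals $\theta$. So \eqref{c11} gives $\int_{C_j\cap M(\theta,0)}\theta^n\geq m(\theta)$, and in the limit
$$\int_{C\cap M(\theta,0)}\theta^n\geq m(\theta).$$
We also have $\theta+b_j\omega+\ddc u_j\geq\mathbf{1}_{C\cap M(\theta,0)}\,\theta$. Letting $j\to\infty$ gives $T\geq\mathbf{1}_{C\cap M(\theta,0)}\,\theta$, which proves the first assertion.

Now assume the bounded mass property, and suppose that $[\theta]$ is not big. Fix $\Lambda>0$ with $A=\theta+\Lambda\omega>0$. For each $\eta>0$, apply \eqref{lamari} to $\beta=\theta-\eta\omega$. This gives a smooth $\psi$ such that the least eigenvalue of $\theta_\psi$ is everywhere less than $\eta$. Let $u=P_A(\psi)$.

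Almost everywhere on $\{u<\psi\}$ we have $[\theta_u]^n_+=0$. Almost everywhere on $\{u=\psi\}\cap M(\theta_\psi,0)$ we have
$$\theta_u^n\leq n\eta\,\theta_u^{n-1}\wedge\omega\leq\eta\,(A_u+\omega)^n.$$
Apply the bounded mass property to the metric $A+\omega$ and to mollifications of $u$. It bounds $\int_M(A_u+\omega)^n$ independently of $\eta$. By \eqref{c11} we get $m(\theta)\leq C\eta$ for all $\eta>0$, a contradiction.

Thus $[\theta]$ is big, and $M$ is in class $\mathcal{C}$ by \cite{DP}. On such manifolds $\vol([\theta])=m(\theta)$, by \cite[Corollary 0.5]{LMMQ}. That corollary does not use the nonvanishing hypothesis.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:all}

For $\tau>0$, fix a smooth convex function $\mu_\tau:\mathbb{R}\to\mathbb{R}$ which equals $\max(s,0)$ for $|s|\geq\tau$. Then $0\leq\mu_\tau'\leq 1$, and
$$\max(s,0)\leq\mu_\tau(s)\leq\max(s,0)+\tau.$$

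\begin{proof}[Proof of Theorem \ref{thm1}]
The compact sets $\{\lambda_2\leq 2\tau\}$ decrease to $Z(\theta)$ as $\tau\to 0$. So for small $\tau$ they lie in the interior of $\{\psi=0\}$.

Let $f(\lambda)=\mu_\tau(\tau-\lambda)$. View $\theta$ as an $\omega$-Hermitian endomorphism, and define
$$B=f(\theta),\qquad A=\theta+B.$$
These are smooth forms with $B\geq 0$ and $A\geq\tau\omega$. Since $f(\lambda)=0$ for $\lambda\geq 2\tau$, the form $B$ has rank at most one on $\{\lambda_2>2\tau\}$.

Let $u=P_A(\psi)$. Since $0$ is $A$-plurisubharmonic and $\psi\geq 0$, we have $0\leq u\leq\psi$. In particular $u$ vanishes near $\{\lambda_2\leq 2\tau\}$. We claim that almost everywhere on $M$,
\begin{equation}\label{null}
\big(A_u^n-nA_u^{n-1}\wedge B\big)-\big(A^n-nA^{n-1}\wedge B\big)=\theta_u^n-\theta^n.
\end{equation}
On $\{\lambda_2\leq 2\tau\}$ both sides vanish. On the complement we have $B\wedge B=0$, so
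$$A_u^n-nA_u^{n-1}\wedge B=(A_u-B)^n=\theta_u^n,$$
and likewise with $0$ in place of $u$. This proves the claim.

The right side of \eqref{null} integrates to zero by \eqref{c11}. Proposition \ref{main} then gives
$$\int_M\big(A^n-nA^{n-1}\wedge B\big)\leq I_0(\theta_\psi).$$
As $\tau\to 0$ we have $A\to\theta^+$ and $B\to\theta^-$ uniformly. So the left side tends to $I(\theta)$, by \eqref{morse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $b$ denote the last term in \eqref{bdry}, including the factor $n$ but without the minus sign. Let $g$ be a smooth function. We must show that
\begin{equation}\label{goal}
I(\theta)\leq I_0(\theta_g)+\int_{\Omega\cap M(\theta,0)}\theta^n+b.
\end{equation}
Adding a constant to $g$, we may assume that $g\geq 1$.

By the assumption on $\ddc\rho|_H$, there are $r,t_0>0$ with the following properties. First, $d\rho\neq 0$ on the collar $\{0\leq\rho\leq 2r\}$. Second, for $t\geq t_0$ the form $(\theta+t\,\ddc\rho)|_{\ker\partial\rho}$ is not positive definite at any point of the collar. In particular $\Sigma_t=\emptyset$ for $t\geq t_0$, so $b$ is finite.

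Choose $\Lambda\geq t_0$ with $\Lambda r>\max g+2$. Let $h$ be a smooth convex function with $h=0$ on $(-\infty,0]$ and $h'=\Lambda$ on $[1,\infty)$. For $0<\ve<r$ put
$$w=\ve\,h(\rho/\ve).$$
Then $w\geq 0$, $w=0$ on $\Omega$, and $w>g+2$ on $\{\rho\geq 2r\}$.

\subsection*{$\bullet$ Cutting off $w$}
Choose $c\in(0,1)$ such that $\{w-g=c\}$ has measure zero. For $0<\tau<1/4$ define
$$\psi=w-\mu_\tau(w-g-c).$$
This function is nonnegative and vanishes on $\Omega$. It equals $\min(w,g+c)$ outside the set $S_\tau=\{|w-g-c|<\tau\}$.

Since $\mu_\tau$ is convex, we have
$$\ddc\psi\leq(1-\mu_\tau')\,\ddc w+\mu_\tau'\,\ddc g.$$
So $[\theta_\psi]^n_+$ is bounded independently of $\tau$, while the measure of $S_\tau$ tends to zero with $\tau$. Applying Theorem \ref{thm1} and letting $\tau\to 0$, we obtain
\begin{equation}\label{cut}
I(\theta)\leq I_0(\theta_g)+\int_{\{\rho<2r\}}[\theta_w]^n_+.
\end{equation}

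\subsection*{$\bullet$ The boundary layer}
On $\Omega$ we have $\theta_w=\theta$. On the collar,
$$\theta_w=\theta+h'\,\ddc\rho+\ve^{-1}h''\,d\rho\wedge d^c\rho,$$
where $h'$ and $h''$ are evaluated at $\rho/\ve$. For $\rho\geq\ve$ we have $h'=\Lambda\geq t_0$, so $[\theta_w]^n_+=0$ there.

It remains to treat $\{0\leq\rho\leq\ve\}$. For $x$ in the collar and $t\geq 0$, define the $(n,n)$ form
$$G(x,t)=d\rho\wedge d^c\rho\wedge(\theta+t\,\ddc\rho)^{n-1}$$
when $(\theta+t\,\ddc\rho)|_{\ker\partial\rho}>0$, and put $G(x,t)=0$ otherwise. This form is nonnegative and continuous in $(x,t)$. If $\theta_w>0$ at $x$, then its restriction to $\ker\partial\rho$ is positive. Expanding $\theta_w^n$, we get
$$[\theta_w]^n_+\leq C\omega^n+n\ve^{-1}h''(\rho/\ve)\,G\big(x,h'(\rho/\ve)\big),$$
with $C$ independent of $\ve$.

The first term contributes $O(\ve)$ to the integral. For the second, integrate over the level sets $\{\rho=\ve s\}$ with $0\leq s\leq 1$. As $\ve\to 0$ the result converges to
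$$n\int_0^1h''(s)\,ds\int_{\Sigma_{h'(s)}}d^c\rho\wedge\big(\theta+h'(s)\,\ddc\rho\big)^{n-1}.$$
This equals $b$, by the substitution $t=h'(s)$. Together with \eqref{cut}, this proves \eqref{goal}.

Under the hypothesis in the last sentence of the theorem, every $\Sigma_t$ is empty and both error terms vanish.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec:three}

In this section $n=3$. We work with any decomposition $\theta=A-B$ into continuous semipositive forms, and we define
$$\delta(A,B)=\sup\left\{\int_M\ddc u\wedge B^2\ \Big|\ u\in L^1(M),\ A+\ddc u\geq 0\right\}.$$
Pairing with a fixed Gauduchon metric bounds the mass of the positive current $A+\ddc u$ by a constant times $\|A\|_{C^0}$. So $\delta(A,B)$ is finite, and taking $u=0$ shows that it is nonnegative.

By \eqref{morse}, Theorem \ref{thm3} is the case $A=\theta^+$, $B=\theta^-$ of the next two propositions.

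\begin{prop}\label{lin}
We have $\displaystyle m(\theta)\geq\int_M\big(A^3-3A^2\wedge B\big)-3\delta(A,B)$.
\end{prop}

\begin{proof}
Let $\psi$ be smooth. Choose smooth forms $A_\ve$ with $A<A_\ve<A+\ve\omega$, and put
$$B_\ve=A_\ve-\theta\geq 0,\qquad u_\ve=P_{A_\ve}(\psi).$$
For any $(1,1)$ form $\beta$ we have the identity
$$(\beta+B_\ve)^3-3(\beta+B_\ve)^2\wedge B_\ve=\beta^3-3\beta\wedge B_\ve^2-2B_\ve^3.$$
Apply this with $\beta=\theta_{u_\ve}$ and with $\beta=\theta$, and use \eqref{c11}. Proposition \ref{main} becomes
\begin{equation}\label{eps}
\int_M\big(A_\ve^3-3A_\ve^2\wedge B_\ve\big)-3\int_M\ddc u_\ve\wedge B_\ve^2\leq I_0(\theta_\psi).
\end{equation}

The functions $u_\ve-\sup_Mu_\ve$ are $C\omega$-plurisubharmonic for a uniform $C$. So along a sequence $\ve\to 0$ they converge in $L^1$ to a function $u$ with $A+\ddc u\geq 0$. The currents $\ddc u_\ve$ have uniformly bounded mass, so they converge to $\ddc u$ weakly as measures. Since $B_\ve^2\to B^2$ uniformly, we get
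$$\int_M\ddc u_\ve\wedge B_\ve^2\to\int_M\ddc u\wedge B^2\leq\delta(A,B).$$
We conclude by passing to the limit in \eqref{eps} and taking the infimum over $\psi$.
\end{proof}

\begin{prop}\label{duality}
Let $E$ be a continuous real $(2,2)$ form with $E\geq B^2$ and $\ddc E=0$ in the sense of currents. Then
\begin{equation}\label{upper}
\delta(A,B)\leq\int_MA\wedge(E-B^2).
\end{equation}
The infimum of the right side over all such forms $E=\gamma^2$, with $\gamma$ a Gauduchon metric, equals $\delta(A,B)$.
\end{prop}

\begin{proof}
Suppose that $A+\ddc u\geq 0$. By \eqref{reg}, $u$ is an $L^1$ limit of smooth functions $u_j$ with $\ddc u_j\geq-C\omega$. Then $\ddc u_j\to\ddc u$ weakly as measures, and so $\int_M\ddc u\wedge E=0$. Hence
$$\int_M\ddc u\wedge B^2=-\int_M\ddc u\wedge(E-B^2)\leq\int_MA\wedge(E-B^2),$$
which is \eqref{upper}.

For the second assertion we use the Hahn-Banach theorem, following the method of \cite{La}. If $A\equiv 0$ both sides are zero, so assume that $A\not\equiv 0$.

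We work in the Banach space of continuous real $(2,2)$ forms. Let $\mathcal{U}$ be the open convex set of forms $E$ such that $E-B^2$ is positive definite. Let $\mathcal{E}$ be the subspace of smooth $\ddc$-closed forms, and put $\ell(E)=\int_MA\wedge E$. The set $\mathcal{E}\cap\mathcal{U}$ is nonempty, and each of its elements is the square of a Gauduchon metric \cite{Mi}.

Fix $s<\inf_{\mathcal{E}\cap\mathcal{U}}\ell$. The affine subspace
$$\mathcal{L}=\{E\in\mathcal{E}\ |\ \ell(E)=s\}$$
is nonempty and disjoint from $\mathcal{U}$. So there are a nonzero real $(1,1)$ current $S$ of order zero and a number $a$ such that $S=a$ on $\mathcal{L}$ and $S>a$ on $\mathcal{U}$.

Since $\mathcal{U}$ is stable under adding positive forms, we have $S\geq 0$. Since $S$ is constant on $\mathcal{L}$, its restriction to $\mathcal{E}$ is a multiple of $\ell$. Testing against a Gauduchon metric shows that the multiple is positive. After rescaling we may assume that $S=\ell$ on $\mathcal{E}$, and then $a=s$.

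The current $S-A$ annihilates $\mathcal{E}$. By the duality between Bott-Chern and Aeppli cohomology, $S=A+\ddc u$ for some distribution $u$. As $S\geq 0$, we have $u\in L^1(M)$. Finally, $B^2$ lies in the closure of $\mathcal{U}$, so $\int_MS\wedge B^2\geq s$. Therefore
$$\delta(A,B)\geq\int_M(S-A)\wedge B^2\geq s-\int_MA\wedge B^2.$$
Letting $s$ increase to $\inf_{\mathcal{E}\cap\mathcal{U}}\ell$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $U=\{\lambda_2<0\}$. The form $(\theta^-)^2$ vanishes outside $U$. So in case (b) we get $\delta(\theta)=0$ directly from \eqref{dual}.

In case (a) we have $\lambda_3\leq 0$ on $U$. So $\theta^-=-\theta$ there, and
$$(\theta^-)^2=\mathbf{1}_U\,\theta^2.$$
On $\partial U$ we have $\lambda_2=\lambda_3=0$, hence $\theta^2=0$. It follows that $\mathbf{1}_U\theta^2$ is Lipschitz. Its exterior derivative vanishes on $U$ because $\theta$ is closed. It also vanishes almost everywhere outside $U$, because the form is zero there. Thus $(\theta^-)^2$ is closed, and \eqref{upper} with $E=(\theta^-)^2$ gives $\delta(\theta)=0$.

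In both cases \eqref{three} gives $m(\theta)\geq I(\theta)$.

Now suppose that $\ddc\omega=0$. For smooth $\varphi$ with $\omega+\ddc\varphi>0$, Stokes' theorem gives
$$\int_M(\omega+\ddc\varphi)^3=\int_M\omega^3+3\int_M\ddc\varphi\wedge\omega^2.$$
The right side is bounded, since $\ddc\varphi$ has bounded mass. So $M$ has the bounded mass property.

If $I(\theta)>0$, Proposition \ref{currents} now shows that $[\theta]$ is big, with $\vol([\theta])\geq I(\theta)$, and that $M$ is in class $\mathcal{C}$. Chiose \cite{Ch1} proved that a manifold in class $\mathcal{C}$ with a metric satisfying $\ddc\omega=0$ is K\"ahler.
\end{proof}

\end{document}
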